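\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tP}{\tilde{P}}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}

\title[On the conformal rigidity problem...]{On the conformal rigidity problem for Finsleroid-Finsler metrics: a proof by touching indicatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cs. Vincze characterized Asanov's Finsleroid-Finsler metrics, up to a conformal factor, by the invariance of the contracted mixed curvature of the Berwald connection under a non-homothetic conformal change. His theorem assumes that the dimension is at least three and that the indicatrix has positive sectional curvature.

We give a short proof which needs neither assumption. The invariance prescribes one entry of the inverse fundamental tensor, and the second derivative test compares this entry for two norms whose indicatrices touch. This traps the unknown norm between two Finsleroid norms that are arbitrarily close to each other.
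\end{abstract}
\maketitle

\section*{Introduction}

Our aim is an elementary proof of the two theorems below. In both of them $F$ is a Finsler metric on a manifold $M$ of dimension $n\geq 2$, regular or singular in the sense of subsection \ref{sub:metrics}. Moreover, $\alpha\colon M\to\R$ is a smooth function with partial derivatives $\alpha_l$, and $U$ is the open set where $d\alpha\neq 0$. The mixed curvature tensors of the Berwald connections of $F$ and $\tF=e^{\alpha}F$ are $P^l_{ijk}$ and $\tP^l_{ijk}$.

\vspace{0.4cm}
\noindent
{\bf Theorem A.} If $\tP^l_{ijk}=P^l_{ijk}$, then $F$ is Riemannian over $U$.

\vspace{0.4cm}
\noindent
{\bf Theorem B.} If
\begin{equation}\label{inv}
\tP^l_{ijk}\alpha_l=P^l_{ijk}\alpha_l,
\end{equation}
then $F=cA$ over $U$, where $c$ is a positive smooth function on $U$ and $A$ is a Finsleroid-Finsler metric with axis $1$-form $d\alpha$. Conversely, every metric of this form satisfies (\ref{inv}) away from its axis. If $F$ is regular and satisfies (\ref{inv}), then the charge of $A$ is zero, so that $F$ is Riemannian over $U$.

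\vspace{0.4cm}
These statements contain Theorems A and B of Vincze \cite{V16}. There one assumes in addition that $n\geq 3$ and that the indicatrix at a point $p\in U$ has positive sectional curvature, and the conclusion is drawn near $p$. The subject grew out of Matsumoto's question \cite{M} whether two non-Riemannian Berwald metrics can be conformal without being homothetic. The stages that concern us are the following:
\begin{itemize}
\item 2003 -- Vincze \cite{V03} studies the invariance of $P^l_{ijk}$ for positively curved indicatrices, and introduces the associated Riemannian metric used below;
\item 2005, 2006 -- Matsumoto's question receives a negative answer in general \cite{V05}, \cite{V06}; see also Matveev and Troyanov \cite{MT};
\item 2006 -- Asanov \cite{A} develops the theory of Finsleroid-Finsler metrics, and finds among them singular Landsberg metrics which are not Berwald (see \cite{B} for the background);
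\item 2016 -- Vincze \cite{V16} characterizes these metrics, up to a conformal factor, by the contracted condition (\ref{inv}).
\end{itemize}

As far as we know, the only earlier proof of Theorem B is the one in \cite{V16}. It combines a long computation with the Cartan and Landsberg tensors and the Gauss equation of the indicatrix to show that two vector fields are linearly dependent. A second computation gives the dependence of three vector fields. This leads to a Riccati equation along a family of lines, whose coefficients and initial values must then be determined.

None of these steps occurs here. We keep the observation of \cite{V03} and \cite{V16} that $F^2g^{ij}\alpha_i\alpha_j$ is a quadratic form (Lemma \ref{lem:quad}). We also use Asanov's value of this expression for a Finsleroid, which we compute again (Lemma \ref{lem:model}). The new steps are Lemma \ref{lem:touch} and its application in Theorem \ref{thm:comp}. They follow the classical pattern of the weak maximum principle with strict barriers (see e.g. \cite[Chapter 3]{GT}), the barriers being Finsleroids stretched perpendicularly to their axis. No result from the literature is used in the proofs.

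\section{Notations and terminology}

\subsection{Finsler metrics}\label{sub:metrics}
By a \emph{gauge} on a real vector space $V$ of dimension $n$ we mean a continuous function $F$ which is positively homogeneous of degree one and positive away from the origin. We call it \emph{strongly convex at} $v\neq 0$ if it is of class $\mathcal{C}^2$ near $v$ and the matrix
$$g_{ij}=\frac{\partial^2E}{\partial y^i\partial y^j},\qquad E=\frac12F^2,$$
is positive definite at $v$. Its inverse is $g^{ij}$. The quotient of two gauges is continuous and homogeneous of degree zero, so it attains its maximum and its minimum on $V\setminus\{0\}$.

A \emph{Finsler metric} is a continuous function $F\colon TM\to\R$ such that
\begin{itemize}
\item[(F1)] on each $T_pM$ it is a gauge, strongly convex at every non-zero vector;
\item[(F2)] it is smooth on an open set $\Omega\subset TM$ of non-zero vectors, whose fibres $\Omega_p$ are connected, dense cones in $T_pM$.
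\end{itemize}
The metric is \emph{regular} if it is smooth at all non-zero vectors, and \emph{singular} otherwise. The singular $\mathcal{C}^2$ metrics of \cite{V16} are included: for them $n\geq 3$ and $\Omega_p$ is the complement of a line. In subsection \ref{sub:reg} we weaken (F1) along that line.

\subsection{The mixed curvature}
In induced coordinates $(x^i,y^i)$ the spray coefficients and the mixed curvature are defined on $\Omega$ by
\begin{equation}\label{spray}
G^l=\frac12g^{lm}\left(y^k\frac{\partial^2E}{\partial y^m\partial x^k}-\frac{\partial E}{\partial x^m}\right),\qquad
P^l_{ijk}=-\frac{\partial^3G^l}{\partial y^i\partial y^j\partial y^k}.
\end{equation}
Identities involving the curvature are understood to hold on $\Omega$.

\subsection{Finsleroid-Finsler metrics}
Let $a=a_{ij}y^iy^j$ be a positive definite quadratic form on $V$, and let $b=b_iy^i$ be a linear form with $|b|_a^2:=a^{ij}b_ib_j=1$. Put
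$$r_{ij}=a_{ij}-b_ib_j,\qquad q=\sqrt{r_{ij}y^iy^j},\qquad e^i=a^{ij}b_j .$$
Thus $a=b^2+q^2$ and $b(e)=1$, and $q$ vanishes exactly on the \emph{axis} $\R e$. The \emph{Finsleroid} of \emph{charge} $\kappa\in(-2,2)$ is the gauge
\begin{equation}\label{A}
A=\sqrt{B}\,\exp\left(\frac{\kappa}{2h}\Phi\right),
\end{equation}
where\footnote{Asanov denotes the charge by $g$ and writes $\Phi=\pm\frac{\pi}{2}+\arctan\frac{\kappa}{2h}-\arctan\frac{2q+\kappa b}{2hb}$ for $\pm b>0$. The two expressions agree, as noted in \cite[Section 5]{V16}: both have the derivative $hq/B$ with respect to $b$, and both tend to $\arctan\frac{\kappa}{2h}$ as $b\to0$.}
$$B=b^2+\kappa bq+q^2,\qquad h=\sqrt{1-\kappa^2/4},\qquad \Phi=\arctan\frac{2b+\kappa q}{2hq}.$$
It is extended to the axis by continuity, which gives
\begin{equation}\label{poles}
A(\pm e)=\exp\left(\pm\frac{\pi\kappa}{4h}\right).
\end{equation}
For $\kappa=0$ we have $A=\sqrt a$. A \emph{Finsleroid-Finsler metric} is obtained when $a$, $b$ and $\kappa$ depend smoothly on a point of a manifold, and $b$ is then called its \emph{axis $1$-form}. Such metrics are of class $\mathcal{C}^2$ across the axis \cite[Appendix]{V16b}, but we shall only need their continuity there.

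\section{Conformality}

Fix a non-zero linear form $b=b_iy^i$ on $V$. Wherever a gauge $F$ is strongly convex, define
$$W_F^l=F^2g^{lm}b_m,\qquad Q_F=W_F^lb_l=F^2g^{lm}b_lb_m>0 .$$
The vector field $W_F$ and the function $Q_F$ do not depend on the linear coordinates, and they do not change when $F$ is multiplied by a positive constant. On $T_pM$, $p\in U$, we always take $b=d_p\alpha$.

Substituting $\tilde E=e^{2\alpha}E$ into (\ref{spray}) and using $g^{lm}\partial E/\partial y^m=y^l$, we get the standard formula $\tG^l=G^l+by^l-\frac12W^l_F$ (cf. \cite{H}). Hence
\begin{equation}\label{change}
\tP^l_{ijk}-P^l_{ijk}=\frac12\frac{\partial^3W_F^l}{\partial y^i\partial y^j\partial y^k},\qquad
\big(\tP^l_{ijk}-P^l_{ijk}\big)\alpha_l=\frac12\frac{\partial^3Q_F}{\partial y^i\partial y^j\partial y^k}.
\end{equation}

\begin{Lem}[The associated Riemannian metric]\label{lem:quad}
If \emph{(\ref{inv})} holds and $p\in U$, then $Q_F$ coincides on $T_pM\setminus\{0\}$ with a positive definite quadratic form $a$.
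\end{Lem}

\begin{proof}
By (\ref{change}), $Q_F$ is a polynomial of degree at most two on the connected open cone $\Omega_p$. Being homogeneous of degree two, it is a quadratic form $a$ there. Since $Q_F$ is continuous and $\Omega_p$ is dense, $a=Q_F>0$ at every non-zero vector.
\end{proof}

\section{The basic steps}

In this section and the next we work in a single vector space $V$, with $b$ fixed.

\subsection{The first basic step: touching indicatrices}

\begin{Lem}\label{lem:touch}
Let the gauges $F_1$ and $F_2$ be strongly convex at $v$. If $F_1/F_2$ has a local maximum at $v$, then $Q_{F_1}(v)\geq Q_{F_2}(v)$.
\end{Lem}

\begin{proof}
Multiplying $F_2$ by a constant, we may assume that $F_1(v)=F_2(v)$. Then $F_2^2-F_1^2$ has a local minimum at $v$, so the fundamental tensors satisfy $g_1\leq g_2$ at $v$. Inversion reverses the order of positive definite matrices. Therefore $g_1^{lm}b_lb_m\geq g_2^{lm}b_lb_m$ at $v$, and it remains to multiply by $F_1^2(v)=F_2^2(v)$.
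\end{proof}

\begin{Cor}\label{cor:unit}
Let the gauge $F$ be strongly convex at every non-zero vector. If $Q_F$ is a positive definite quadratic form $a$, then $|b|_a=1$.
\end{Cor}

\begin{proof}
The Euclidean norm $N=\sqrt a$ has $Q_N=|b|_a^2\,a$. Lemma \ref{lem:touch} gives $1\geq|b|_a^2$ at a maximum point of $F/N$, and $|b|_a^2\geq1$ at a maximum point of $N/F$.
\end{proof}

\subsection{The second basic step: the Finsleroid}

\begin{Lem}\label{lem:model}
The Finsleroid \emph{(\ref{A})} is strongly convex off the axis, and there
\begin{equation}\label{model}
Q_A=b^2+q^2,\qquad r_{ij}y^iW_A^j=-\kappa q^3 .
\end{equation}
\end{Lem}

\begin{proof}
Consider the following $1$-forms on $V\setminus\R e$:
$$\omega=\frac{q\,db-b\,dq}{B},\qquad \theta=\frac{(b+\kappa q)\,db+q\,dq}{B}.$$
Solving for $db$ and $dq$, we have
\begin{equation}\label{frame}
db=b\,\theta+q\,\omega,\qquad dq=q\,\theta-(b+\kappa q)\,\omega .
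\end{equation}
Differentiation gives $d\Phi=h\omega$, and so $d\log A=dB/(2B)+\kappa\omega/2=\theta$. Regarding $A$ as a function of $b$ and $q$, we obtain the partial derivatives
$$\frac{A_q}{A}=\frac qB,\qquad \frac{A_b}{A}=\frac{b+\kappa q}{B},\qquad
\frac{A_{bb}}{A}=\frac{B-b(b+\kappa q)}{B^2}=\frac{q^2}{B^2}.$$
By homogeneity the Hessian of this function of two variables annihilates the vector $(b,q)$. It is therefore equal to $A_{bb}\,q^{-2}(q\,db-b\,dq)^2=A\,\omega^2$.

Given a vector off the axis, choose $a$-orthonormal coordinates such that $y^n=b$ and the vector is $(q,0,\ldots,0,b)$. At this vector $dq=dy^1$, and the Hessian of $q$ is $q^{-1}\sum_{1<i<n}(dy^i)^2$. Since $g=(dA)^2+A\operatorname{Hess}A$, the chain rule yields
$$\frac{g}{A^2}=\theta^2+\omega^2+\frac1B\sum_{1<i<n}(dy^i)^2 .$$
By (\ref{frame}) the $n$ forms that are squared here span the dual space. Thus $g$ is positive definite, and $\theta$, $\omega$ are orthonormal for the dual inner product $\langle\cdot,\cdot\rangle$, whose matrix is $A^2g^{ij}$. Using (\ref{frame}) once more,
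$$Q_A=\langle db,db\rangle=b^2+q^2,\qquad r_{ij}y^iW_A^j=q\,\langle dq,db\rangle=-\kappa q^3 .\qedhere$$
\end{proof}

\section{The comparison of the metrics}

\begin{Thm}\label{thm:comp}
Let $a$ be a positive definite quadratic form with $|b|_a=1$. Let $F$ be a gauge which is strongly convex off the axis and satisfies $Q_F=a$ there. Then $F=cA$, where $c>0$ is a constant and $A$ is the Finsleroid determined by $a$, $b$ and some charge $\kappa\in(-2,2)$.
\end{Thm}

\begin{proof}
As $\kappa$ runs over $(-2,2)$, the quotient $\kappa/h$ takes every real value. By (\ref{poles}) we can choose $\kappa$ with $A(e)/A(-e)=F(e)/F(-e)$. After dividing $F$ by a constant $c>0$, we have $F=A$ on the axis.

For $\lambda>0$ let $A_\lambda$ be given by (\ref{A}) with $\lambda q$ in place of $q$. It is the Finsleroid of the same charge for the quadratic form $b^2+\lambda^2q^2$, with respect to which $b$ still has unit length. On the axis $A_\lambda=A=F$. Off the axis, Lemma \ref{lem:model} gives
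$$Q_{A_\lambda}-Q_F=(\lambda^2-1)\,q^2,\qquad q>0 .$$

If $\lambda>1$, this difference is positive, so by Lemma \ref{lem:touch} the maximum of $F/A_\lambda$ cannot be attained off the axis. Hence the maximum is $1$, that is, $F\leq A_\lambda$. If $\lambda<1$, the difference is negative, and the same argument for $A_\lambda/F$ gives $A_\lambda\leq F$. Letting $\lambda\to1$ from both sides, we obtain $F=A$.
\end{proof}

\section{The proofs of the main theorems}

\subsection{The proof of Theorem B}
Assume (\ref{inv}). By Lemma \ref{lem:quad}, Corollary \ref{cor:unit} and Theorem \ref{thm:comp}, on each $T_pM$ with $p\in U$ we have $F=c(p)A$. Here $A$ is the Finsleroid determined by $a=Q_F$, $b=d_p\alpha$ and a charge $\kappa(p)$. In particular $W_F=W_A$, so off the axis
\begin{equation}\label{charge}
r_{ij}y^iW_F^j=-\kappa q^3 .
\end{equation}

To see that the data are smooth near a point $p\in U$, take a smooth local vector field $Y$ with values in $\Omega$ such that $Y(p)$ is off the axis. The coefficients $a_{ij}$ are the values of $\frac12\partial^2Q_F/\partial y^i\partial y^j$ along $Y$, so they are smooth, and $q(Y)>0$ near $p$. Evaluating (\ref{charge}) along $Y$ shows that $\kappa$ is smooth. Then so is $c=F(Y)/A(Y)$.

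Conversely, if $F=cA$ and the axis $1$-form of $A$ is $d\alpha$, then $Q_F=a$ off the axis by Lemma \ref{lem:model}. Now (\ref{inv}) follows from (\ref{change}).

Finally, suppose that $F$ is regular and satisfies (\ref{inv}). The left-hand side of (\ref{charge}) is then smooth near $e$. Along a line $e+tw$ with $q(w)=1$ it equals $-\kappa|t|^3$, and so $\kappa=0$. \qed

\subsection{The proof of Theorem A}
The hypothesis implies (\ref{inv}), so $F=cA$ over $U$ and (\ref{charge}) holds. Let $p\in U$. By (\ref{change}) the components of $W_F$ are polynomials on the connected set $\Omega_p$. Thus $\kappa(p)q^3$ agrees with a polynomial on a dense subset of $T_pM$, and hence everywhere. Restricting it to the line $e+tw$ as above, we get $\kappa(p)=0$. Therefore $F=c\sqrt a$ over $U$. \qed

\section{Notes on the regularity and on the two-dimensional case}

\subsection{Less regularity along the axis}\label{sub:reg}
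In \cite[Section 4.4]{V16} the singular directions are $\pm e$, where $e$ is the gradient of $\alpha$ with respect to the associated Riemannian metric. Condition (RP) of that paper requires the class $\mathcal{C}^2$ at $e$ only. Theorem \ref{thm:comp} asks for nothing but continuity on the axis. To cover this setting as well, it is therefore enough to replace Corollary \ref{cor:unit} by the following variant, which needs even less than (RP).

\begin{Prop}
Let $a$ be a positive definite quadratic form and $e^i=a^{ij}b_j$. Let $F$ be a gauge which is strongly convex off $\R e$ and satisfies $Q_F=a$ there. If $F$ is differentiable at $e$, then $|b|_a=1$.
\end{Prop}

\begin{proof}
The Cauchy--Schwarz inequality for $g$ gives $b^2\leq Q_F=a$, so $|b|_a\leq1$. Suppose that $|b|_a<1$, that is, $a-b^2$ is positive definite. Choose linear coordinates $y=(z,b)$, $z\in\R^{n-1}$, with $z(e)=0$. Fix $w\in\R^{n-1}$ and consider the Euclidean norm
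$$N=\sqrt{b^2+\varepsilon|z-bw|^2},\qquad \varepsilon>0 .$$
The form $b$ has unit length for $N$, so $Q_N=N^2<a$ on $V\setminus\{0\}$ when $\varepsilon$ is small.

On the hyperplane $b=0$ we have $N/F=O(\sqrt\varepsilon)$, while $N(e)\geq b(e)>0$. For small $\varepsilon$ the maximum of $N/F$ over the non-zero vectors with $b\geq0$ is therefore attained where $b>0$. By Lemma \ref{lem:touch} it is attained on the ray of $e$. Hence
$$\frac{\partial\log F}{\partial z}(e)=\frac{\partial\log N}{\partial z}(e)=-\frac{\varepsilon\,b(e)}{N^2(e)}\,w .$$
The left-hand side does not depend on $w$, so the choices $w=0$ and $w\neq0$ contradict each other.
\end{proof}

\subsection{The two-dimensional case}
Sections 3 and 4 apply without change when $n=2$. In particular the equality $|b|_a=1$, which appears as an additional condition for surfaces in \cite[Section 7]{V16}, is automatic under (F1) as soon as $Q_F$ is a quadratic form. The dimension matters only through the connectedness required in (F2), because removing a line disconnects a plane. Thus Theorems A and B hold for all regular Finsler surfaces.

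This is consistent with the singular two-dimensional solutions described in \cite{V16}, which have opposite non-zero charges on the two sides of the axis. By (\ref{poles}) two such halves cannot agree at both $e$ and $-e$, so these solutions are not continuous.

\end{document}
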